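# The minimax tracking error of time-varying convex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth strongly convex objective with condition number $\kappa$ is sampled with period $h$. Its minimizer has a bounded $p$-th derivative, and an algorithm may take $\tau$ gradients per sample. We determine the smallest achievable tracking error for all $p,\kappa,\tau,h$ and every rate at which the objective changes shape. The $p$-th roots of our upper and lower bounds agree up to an absolute constant. One explicit Hessian-free prediction-correction method attains the bound in every regime. The result determines when acceleration survives time variation. It also exhibits a new exponent: for a fixed function translated at bounded speed, with one gradient per sample, the optimal error scales as $\kappa^{2/3}$.

## 1. Problem and results

### 1.1 The problem

Fix integers $p,\tau\ge1$, reals $M,h,m>0$ and $L\ge2m$, and $\eta\in[0,\infty]$. An *instance* is a sequence $f_0,f_1,\dots$ of functions on $\mathcal H=\ell^2$ with the following properties.

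* **(A1)** Each $f_k$ is $m$-strongly convex and has an $L$-Lipschitz gradient.
* **(A2)** The minimizer of $f_k$ is $x_k^*=x^*(kh)$, where the curve $x^*$ has an $M$-Lipschitz $(p-1)$-th derivative.
* **(A3)** The *shapes* $\varphi_k(u)=f_k(x_k^*+u)-f_k(x_k^*)$ satisfy $e^{-\eta}\varphi_k\le\varphi_{k+1}\le e^{\eta}\varphi_k$.

For $\eta=0$ the objective is a translated fixed function. For $\eta=\infty$, (A3) imposes nothing.

In round $k$, a deterministic algorithm first announces a prediction $\hat x_k$. It then obtains the value and gradient of $f_k$ at $\tau$ adaptively chosen points. It knows the parameters, and its memory and computation are unrestricted. The *minimax tracking error* is
$$\mathcal E=\inf_{\text{algorithms}}\ \sup_{\text{instances}}\ \limsup_{k\to\infty}\|\hat x_k-x_k^*\|.$$
Throughout,
$$\kappa=L/m,\qquad K=\kappa/\tau^2,\qquad \bar\eta=\min\{\eta,1\},\qquad \delta=Mh^p .$$

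### 1.2 Previous results

**Upper bounds.** Online gradient descent has error $O(h)$ [2]. Simonetto, Mokhtari, Koppel, Leus and Ribeiro [1] obtained $O(h^2)$ by predicting with an inverse Hessian. (Their local $O(h^4)$ bound concerns the iterate after a Newton correction.) Bastianello, Carli and Simonetto [4] obtained $O(h^p)$ for time-invariant Hessians. Kamijima, Marumo and Takeda [5] obtained $O(Mh^p)$ without that restriction, using order $\sqrt\kappa\,(p+\log\kappa)$ gradients per sample. Mean-square upper bounds for smooth drift with one stochastic gradient per step appear in [6, Table 61]. Accelerated upper bounds without strong convexity appear in [7].

**Lower bounds.** For $p=\tau=1$, Madden, Becker and Dall'Anese [3] proved the lower bound $\frac{\sqrt\kappa-1}{2}Mh$ for methods that stay in the span of their gradients. Online gradient descent achieves $\frac{\kappa+1}{2}Mh$. They closed this gap only for methods that may keep querying old objectives.

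For variation generated by a known linear model, Van Scoy and Bianchin bound the convergence rates of minimal-degree linear methods on quadratics [8] and synthesize methods numerically [9]. I know of no earlier matching bounds on $\mathcal E$ for $p\ge2$, nor for $p=1$ when only the current objective can be queried.

### 1.3 New results

**Theorem 1.** There are absolute constants $c,C>0$ such that, for all parameters,
$$M(c\,hT)^p\le\mathcal E\le M(C\,hT)^p,\qquad
T=\begin{cases}1+K^{2/3}+\bar\eta K,&p=1,\\[2pt] 1+p\,(\sqrt K+\bar\eta K),&p\ge2.\end{cases}$$
The upper bound is attained, in any Hilbert space and from any initial distance, by an explicit method that uses only gradients and stores $O(p)$ vectors. For $p\ge2$ the lower bound already holds for quadratics.

**Theorem 2.** If each query in round $k$ may be addressed to any of $f_0,\dots,f_k$, the same two-sided estimate holds with $T=1+p\sqrt K$, for every $p\ge1$ and every $\eta$.

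With one gradient per sample, Theorem 1 reads as follows.

| | $p=1$ | $p\ge2$ |
|---|---|---|
| fixed shape | $\Theta(\kappa^{2/3})\,Mh$ | $M\,(\Theta(p\sqrt\kappa)\,h)^p$ |
| arbitrary shapes | $\Theta(\kappa)\,Mh$ | $M\,(\Theta(p\kappa)\,h)^p$ |

Three consequences follow.

1. **Acceleration.** In the setting of [3], when only the current objective can be queried, online gradient descent is optimal up to a constant. For $p\ge2$ and $K\ge1$, the accelerated scale $T\asymp p\sqrt K$ holds exactly when $\bar\eta=O(K^{-1/2})$.

2. **Budget.** Error $M(O(h))^p$ is attainable exactly when $\tau=\Omega(p\sqrt\kappa)$. Thus the budget of [5] is necessary up to its logarithmic term, and Theorem 1 gives the cost of every smaller budget.

3. **The setting of [1].** In the notation of that paper, its assumptions give (A2) with $p=2$ and $M=2\delta_2$. The Hessian of the shape changes at rate at most $C_2+C_1C_0/m=m\delta_1$, so (A3) holds with $\eta=\delta_1h$. One gradient per sample therefore gives error $O(\kappa\delta_2h^2)$ whenever $\delta_1h\le\kappa^{-1/2}$. The bound of the same order in [1] needs an inverse Hessian in each round and $\delta_1h=O(1/\kappa)$.

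The lower bounds concern deterministic algorithms in the dimension-free model. They make no claim about randomized algorithms or a fixed finite dimension. Other notation is local to each section.

## 2. The upper bound

The method runs an accelerated corrector in a moving frame. The frame is driven by $p-1$ weak integrators, as in repeated exponential smoothing [10]. A small-gain argument joins the two parts. Put $s=\tau/\sqrt\kappa=K^{-1/2}$.

### 2.1 The corrector

We use $\tau$ steps of the similar-triangles method [11]. Given $f$ satisfying (A1) and a point $y$, set $A_0=0$ and $x^0=z^0=y$. For $i=0,\dots,\tau-1$, let $a>0$ solve $La^2=(A_i+a)(1+mA_i)$, and put
$$A_{i+1}=A_i+a,\quad y^i=\frac{A_ix^i+az^i}{A_{i+1}},\quad z^{i+1}=\arg\min Q_i,\quad x^{i+1}=\frac{A_ix^i+az^{i+1}}{A_{i+1}} .$$
Here, with $l_i$ the linearization of $f$ at $y^i$,
$$Q_i(w)=a\big[l_i(w)+\tfrac m2\|w-y^i\|^2\big]+\tfrac{1+mA_i}{2}\|w-z^i\|^2 .$$
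Define $\operatorname{Corr}(f,y)=(x,z)=\big(x^\tau,\tfrac12(y+z^\tau)\big)$ and $A=A_\tau$.

**Lemma 1.** We have $\sqrt{mA}\ge e^{s/4}-1$. For all $w,w'$,
$$A\,(f(x)-f(w))+\|z-w'\|^2\le\|y-w'\|^2+\|w-w'\|^2,\tag{1}$$
$$\|x-w\|^2\le\|y-w\|^2+2A\,(f(w)-\min f).\tag{2}$$

*Proof.* Smoothness and $l_i\le f$ give
$$A_{i+1}f(x^{i+1})\le A_{i+1}l_i(x^{i+1})+\tfrac{1+mA_i}2\|z^{i+1}-z^i\|^2\le A_if(x^i)+Q_i(z^{i+1}).$$
By strong convexity,
$$Q_i(z^{i+1})+\tfrac{1+mA_{i+1}}2\|w-z^{i+1}\|^2=Q_i(w)\le af(w)+\tfrac{1+mA_i}2\|w-z^i\|^2 .$$
Telescoping yields, for each $i$,
$$2A_i(f(x^i)-f(w))+\|z^i-w\|^2\le\|y-w\|^2.\tag{3}$$
Since $x$ is a convex combination of $z^1,\dots,z^\tau$, this proves (2).

With $g=z-y$, the case $i=\tau$ of (3) says
$$A(f(x)-f(w))+2\langle g,y-w\rangle+2\|g\|^2\le0 .$$
Also $\|z-w'\|^2-\|y-w'\|^2\le2\langle g,y-w\rangle+2\|g\|^2+\|w-w'\|^2$. This proves (1).

Finally, $\sqrt{A_{i+1}}-\sqrt{A_i}\ge a/(2\sqrt{A_{i+1}})=\sqrt{(1+mA_i)/(4L)}$. So each step multiplies $1+\sqrt{mA_i}$ by at least $1+(8\kappa)^{-1/2}\ge e^{1/(4\sqrt\kappa)}$. ∎

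### 2.2 The algorithm

All sequences, including $x_k^*$, are set to zero for $k<0$. Write $I^0_k=x_k$. Round $k$ is
$$\begin{aligned}
&I^i_k=I^i_{k-1}+I^{i-1}_{k-1}\quad(1\le i<p),\qquad c_k=\sum_{i=1}^{p-1}\binom{p-1}{i}\alpha^iI^i_k,\\
&\text{announce }\hat x_k=c_k+x_{k-1},\\
&y_k=x_{k-1}+(1-\beta)v_{k-1},\qquad (x_k,z_k)=\operatorname{Corr}\big(f_k(c_k+\cdot),\,y_k\big),\\
&v_k=z_k-\theta x_k-(1-\theta)x_{k-1}.
\end{aligned}$$

* **Large budget, $s>24$.** Take $\theta=\beta=1$ and $\alpha=\min\{\frac12,\frac{s}{24p}\}$.
* **Small budget, $s\le24$.** Put $\mu=s^2/576\le1$. Take $\theta=\min\{1,\max\{\mu^{1/2},2\eta\}\}$, with $\mu^{1/3}$ in place of $\mu^{1/2}$ if $p=1$. Take $\beta=\mu/(8\theta)\le\theta/8$ and $\alpha=\beta/(40p)$.

Let $\zeta$ be the delay operator and $\Delta=1-\zeta$. The minimizer in the moving frame is $d_k=x_k^*-c_k$. The error after correction is $n_k=x_k-d_k$, and
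$$\hat x_k-x_k^*=n_{k-1}-\Delta d_k.\tag{4}$$

### 2.3 The moving frame

Put $G=(1-(1-\alpha)\zeta)^{-1}$ and $S=(1-\zeta)G$. Since $S^{-1}=1+\alpha\zeta/(1-\zeta)$, the definition of $c$ gives $S^{-(p-1)}x=x+c=n+x^*$. Hence
$$d=S^{p-1}x^*-(1-S^{p-1})n .$$
Using $\Delta(1-S)=\alpha\zeta S$, we obtain
$$\Delta d=G^{p-1}\Delta^px^*-Fn,\qquad F=\alpha\zeta\sum_{i=1}^{p-1}S^i.\tag{5}$$

Let $R=1+\alpha/4$ and
$$|u|_k=\Big(\sum_{j\le k}R^{2(j-k)}\|u_j\|^2\Big)^{1/2}.$$
If $\Phi$ is analytic on $|\zeta|\le R$, Parseval's identity applied to $u$ truncated at time $k$ gives
$$|\Phi u|_k\le\max_{|\zeta|=R}|\Phi(\zeta)|\cdot|u|_k .$$
On that circle,
$$|G|\le\frac4{3\alpha},\qquad |S|\le\frac1{1-\alpha}\le e^{2\alpha},\qquad |F|\le2\alpha p\,e^{2\alpha p}.\tag{6}$$
For the middle bound it suffices to check $\zeta=\pm R$, because $S$ is a real Möbius map.

By (A2), $\|\Delta^px_k^*\|\le\delta$ for $k\ge p$. Therefore
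$$\limsup_k|\Delta^px^*|_k\le\delta(1-R^{-2})^{-1/2}\le\delta\sqrt{5/\alpha}.\tag{7}$$

### 2.4 Large budget

Inequality (1) with $w=w'=d_k$ gives $\|n_k\|\le\rho\|n_{k-1}-\Delta d_k\|$, where $\rho=\sqrt{2/(mA)}\le e^{-s/8}/8$. Thus $|n|_k\le2\rho|\Delta d|_k$.

By (6), $2\rho|F|\le4\rho e^{3\alpha p}\le\frac12$. So (5) gives
$$|\Delta d|_k\le2(2/\alpha)^{p-1}|\Delta^px^*|_k .$$
By (4) and (7),
$$\limsup\|\hat x_k-x_k^*\|\le2\limsup|\Delta d|_k\le5(2/\alpha)^p\delta.\tag{8}$$
Since $1/\alpha\le2+24p\sqrt K$ and $K<1$, this is the claimed bound. It does not use (A3).

### 2.5 Small budget

Lemma 1 gives $A\varphi_k(u)\ge\mu\|u\|^2$. Put $D=1-(1-\theta)\zeta$, and note that
$$\limsup\|n_k\|\le\theta^{-1}\limsup\|(Dn)_k\|.\tag{9}$$

**Lemma 2.** For any sequence $e$, define
$$\varepsilon_k=e_k-\Delta d_k+(1-\beta)\big((1-\theta)\Delta d_{k-1}-e_{k-1}\big).$$
Then
$$\|(Dn)_k\|^2\le\sum_{j\le k}(1-\beta)^{k-j}\Big(\frac4\beta\|\varepsilon_j\|^2+2\|e_j\|^2\Big).$$

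*Proof.* Put $w_k=d_k+(1-\theta)n_{k-1}$, $w_k'=w_k-e_k$, $P_k=z_k-w_k'$, and
$$B_k=A\varphi_k((1-\theta)n_{k-1})+\|y_k-w_k'\|^2+\|e_k\|^2 .$$
Inequalities (1) and (2) give
$$A\varphi_k(n_k)+\|P_k\|^2\le B_k,\qquad \|(Dn)_k\|^2=\|x_k-w_k\|^2\le2B_k.\tag{10}$$

The definition of $v_k$ gives $v_k=P_k-\theta n_k+(1-\theta)\Delta d_k-e_k$. Hence
$$y_k-w_k'=(1-\beta)P_{k-1}+\beta\theta n_{k-1}+\varepsilon_k .$$
By convexity of the squared norm and $2\beta\theta^2=\mu\theta/4$,
$$\|y_k-w'_k\|^2\le(1-\beta)\|P_{k-1}\|^2+\tfrac\theta4A\varphi_{k-1}(n_{k-1})+\tfrac2\beta\|\varepsilon_k\|^2 .$$

Next, $\varphi_k((1-\theta)u)\le(1-\theta/2)\varphi_{k-1}(u)$. This is trivial if $\theta=1$. Otherwise $\eta\le\theta/2$, and it follows from convexity, (A3) and $(1-\theta)e^{\theta/2}\le1-\theta/2$.

Combining these bounds with (10) and $\beta\le\theta/4$ gives
$$B_k\le(1-\beta)B_{k-1}+\tfrac2\beta\|\varepsilon_k\|^2+\|e_k\|^2,\qquad B_{-1}=0 .$$
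Iterate and apply (10). ∎

**The case $p=1$.** Here $d=x^*$. Choose $e=(1-\theta)\Delta d$, so that $\varepsilon=-\theta\Delta d$. Lemma 2, (9) and $\theta\ge\mu^{1/3}$ give
$$\limsup\|n_k\|\le\delta\Big(\frac{16\theta}\mu+\frac4{\sqrt{\mu\theta}}\Big)\le\frac{20\,\theta\delta}\mu\le20\,\delta\,(\mu^{-2/3}+2\bar\eta/\mu).$$
Together with (4), this is the claimed bound.

**The case $p\ge2$.** Choose $e=0$, so that $\varepsilon=-(D+\beta(1-\theta)\zeta)\Delta d$. On $|\zeta|\le R$ we have $|D|\ge\theta/2$. Consequently
$$|\varepsilon|_k\le2|D\Delta d|_k,\qquad \|\Delta d_k\|\le\tfrac2\theta|D\Delta d|_k.\tag{11}$$
Since $(1-\beta)R^2\le1-\beta/2$, Lemma 2 gives
$$\|(Dn)_k\|\le2\beta^{-1/2}|\varepsilon|_k,\qquad |Dn|_k\le3\beta^{-1}|\varepsilon|_k.\tag{12}$$

Apply $D$ to (5). By (6), $|F|\le\beta/12$, so $|FDn|_k\le\frac12|D\Delta d|_k$. Also $|DG|\le|S|+\theta R|G|\le2\theta/\alpha$. Because $p\ge2$, the first term of (5) has a factor $G$ to pair with $D$. Hence
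$$|D\Delta d|_k\le2\theta(2/\alpha)^{p-1}|\Delta^px^*|_k .$$
Now (4), (7), (9), (11), (12) and $\alpha\le\beta$ give
$$\limsup\|\hat x_k-x_k^*\|\le\frac6{\theta\sqrt\beta}\limsup|D\Delta d|_k\le14(2/\alpha)^p\delta .$$
Finally, $1/\alpha=320p\,\theta/\mu\le320p\,(\mu^{-1/2}+2\bar\eta/\mu)$ and $1/\mu=576K$. This proves the upper bound in Theorem 1.

## 3. Reducing lower bounds to finite games

A *span game* of length $\ell$ consists of a separable Hilbert space $\mathcal X$, a curve $\xi:\mathbb R\to\mathcal X$, and an adversary. The curve vanishes outside $[0,\ell]$, spans a finite-dimensional space, and has a $\delta$-Lipschitz $(p-1)$-th derivative.

In each round $k=0,\dots,\ell-1$, a player makes a prediction and then $\tau$ queries. Each of these points must lie in the span of the gradients received so far. The adversary answers each query with a value and a gradient.

At the end, the adversary exhibits functions $F_0,\dots,F_\ell$ that are consistent with its answers, satisfy (A1) and (A3), and attain their minimum value $0$ at $\xi(0),\dots,\xi(\ell)$. The game *forces* $\epsilon$ if in every play some prediction is at distance at least $\epsilon$ from the corresponding $\xi(k)$.

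**Lemma 3.** If a span game forces $\epsilon$, then $\mathcal E\ge\epsilon$.

*Proof.* This is the resisting-rotation argument of Nemirovski and Yudin [12], repeated indefinitely. Play successive copies of the game in $\mathcal X_1\oplus\mathcal X_2\oplus\cdots$. In round $k$ of copy $i$, the objective is
$$F(u)=\sum_{j<i}F^{(j)}_\ell(u_j)+F_k^{(i)}(u_i)+\sum_{j>i}F_0^{(j)}(u_j).$$
These objectives satisfy (A1)–(A3), after rescaling time by $h$.

Let $E$ be the finite-dimensional span of the gradients so far and the curves of the completed copies. We maintain a linear isometry $U:E\to\mathcal H$. Interpret any prediction or query $x$ of a given algorithm as $u=U^*x\in E$. Its $i$-th component is a legal move in copy $i$. Its later components vanish, so later copies contribute zero value and zero gradient.

On a query, obtain $F(u)$ and $\nabla F(u)$. Whenever $E$ grows, extend $U$ by mapping the new directions orthogonally to its previous range and to all predictions and queries made so far. Thus $U^*x$ never changes afterwards. Answer with the value $F(u)+\frac m2\|x-Uu\|^2$ and the gradient $U\nabla F(u)+m(x-Uu)$.

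In the limit, $U$ is an isometry on a closed subspace containing all these gradients and all minimizers. The functions
$$F(U^*x)+\tfrac m2\|x-UU^*x\|^2$$
form an instance that reproduces every answer. The algorithm errs by at least $\epsilon$ during every copy. ∎

## 4. The quadratic lower bound

We prove that, for every $p\ge1$,
$$\mathcal E\ge\delta\,\big(c\,[1+p(\sqrt K+\bar\eta K)]\big)^p.\tag{13}$$
The minimizer will span a $p$-dimensional parallelepiped of large volume. A query can shrink the volume of its hidden part only by a fixed factor $q$.

### 4.1 A smooth curve of large volume

For an integer $N\ge1$ put $\ell=(p+1)N$. Define $b:\mathbb R\to\mathbb R^p$ to be zero outside $[0,\ell]$, and on that interval let
$$b_j(t)=\gamma\sin^p(\pi t/\ell)\sin(j\pi t/\ell),\qquad \gamma=\delta\,(N/2\pi)^p/\sqrt p .$$
This curve is $C^p$. Each $b_j$ is a combination of exponentials with frequencies at most $2\pi/N$ and coefficients of total modulus at most $\gamma$. So $\|b^{(p)}\|\le\delta$.

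By orthogonality of the discrete sine transform, the vectors $b(N),\dots,b(pN)$ are orthogonal, with
$$\|b(iN)\|=\gamma\sqrt{(p+1)/2}\,\sin^p\frac{\pi i}{p+1}.$$
Since $\prod_{i=1}^p\sin\frac{\pi i}{p+1}=(p+1)2^{-p}$,
$$\Big(\prod_{i=1}^p\|b(iN)\|\Big)^{1/p}\ge\delta\,(N/18)^p.\tag{14}$$

Take first $N=1$ and $F_k(x)=\frac m2\|x-b(k)\|^2$. The prediction in round $k$ lies in the span of the earlier $b(j)$, so it is orthogonal to $b(k)$. Therefore
$$\mathcal E\ge18^{-p}\delta.\tag{15}$$

### 4.2 A chain that barely changes under a shift

We modify Nesterov's tridiagonal quadratic [13]. Let $0<q<1$, $\sigma=\sqrt{1-q^2}$ and $\nu\ge0$. For $u\in\ell^2(\mathbb Z)$ and $t\in\{0,1\}$, define
$$(\partial u)_j=u_{j+1}-qu_j,\qquad r_j=\sum_{i\ge0}q^i(\partial u)_{j+i},$$
$$\mathfrak a_t(u)=\|\partial u\|^2+\nu^2\sum_{j<t}u_j^2+\nu^2\sum_{j\ge t+\tau}r_j^2 .$$

**Lemma 4.** If $\sigma^2\le\nu\le1/\tau$, then
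$$\frac{\nu\sigma^2}{23}\|u\|^2\le\mathfrak a_0(u)\le5\|u\|^2,\qquad \frac{\mathfrak a_0}{1+2\nu}\le\mathfrak a_1\le(1+2\nu)\,\mathfrak a_0 .$$

*Proof.* We have $|u_{j+1}|\le|u_j|+|(\partial u)_j|$ and $|r_j|\le|r_{j+1}|+|(\partial u)_j|$. Apply $(x+y)^2-x^2\le\nu x^2+\frac2\nu y^2$ and telescope, over $j<0$ and over $j\ge\tau$ respectively. This gives
$$u_0^2\le\tfrac2\nu\mathfrak a_0,\qquad r_\tau^2\le\tfrac2\nu\min\{\mathfrak a_0,\mathfrak a_1\}.$$
Since $\mathfrak a_1-\mathfrak a_0=\nu^2(u_0^2-r_\tau^2)$, the second claim follows.

Put $s_j=\sigma\sum_{i\ge0}q^iu_{j+i}$. Then $s_j=\sigma u_j+qs_{j+1}$ and $r_j=\sigma s_{j+1}-qu_j$. Hence $s_j^2+r_j^2=u_j^2+s_{j+1}^2$ and $\sigma s_j=u_j+qr_j$. Summing the first identity over $j\ge\tau$ gives
$$\|u\|^2=\sum_{j<0}u_j^2+\sum_{j\ge\tau}r_j^2+\sum_{0\le j<\tau}u_j^2+s_\tau^2.\tag{16}$$
In particular $\mathfrak a_0\le(4+\nu^2)\|u\|^2$.

For $0\le j\le\tau$ we have $u_j^2\le2u_0^2+2\tau\|\partial u\|^2\le6\mathfrak a_0/\nu$. Thus $s_\tau^2\le16\mathfrak a_0/(\nu\sigma^2)$. By (16),
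$$\|u\|^2\le\Big(\frac7{\nu^2}+\frac{16}{\nu\sigma^2}\Big)\mathfrak a_0\le\frac{23}{\nu\sigma^2}\,\mathfrak a_0 .\qquad∎$$

Put $\chi=\tau\log(1/q)$ and choose the parameters as follows.

* If $\bar\eta^2K<460$, take $\nu=0$ and $q=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}$. Then $\mathfrak a_0=\mathfrak a_1$ has spectrum $[(1-q)^2,(1+q)^2]$, and $\chi\le7/\sqrt K$.
* Otherwise take $\nu=\bar\eta/(2\tau)$ and $\sigma^2=115/(\kappa\nu)\le\nu\le\frac12$. Lemma 4 applies, and $\chi\le\tau\sigma^2=230/(\bar\eta K)$.

In both cases $\mathfrak a_0$ has condition number at most $\kappa$, and
$$(1+2\nu)^\tau\le e^\eta,\qquad 1/\chi\ge c\,(\sqrt K+\bar\eta K).\tag{17}$$
Rescale both forms by a common factor so that their Hessians have spectrum in $[m,L]$.

### 4.3 The game

Let $\mathcal X=\ell^2(\mathbb Z;\mathbb R^p)$ with right shift $S$, so that $\partial=S^{-1}-q$. A *front* is a $p$-dimensional subspace $W$ whose shifts $S^jW$, $j\in\mathbb Z$, are mutually orthogonal and span $\mathcal X$. Put $V_W=\bigoplus_{j<0}S^jW$.

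Each unit vector $w\in W$ generates a *chain* $(S^jw)_j$, which spans a copy of $\ell^2(\mathbb Z)$. Let $\mathfrak a_W$ be the sum of $\mathfrak a_0$ over the chains of an orthonormal basis of $W$. It does not depend on the basis.

A *pivot* at a unit vector $w\in W$ replaces $W$ by the front
$$W'=(W\cap w^\perp)\oplus\mathbb RSw .$$
Then $V_{W'}=V_W\oplus\mathbb Rw\subset SV_W$. The form changes only on the chain of $w$, where $\mathfrak a_0$ becomes $\mathfrak a_1$.

Write $[w]=\sigma\sum_{j\ge0}q^jS^jw$. For $w\in W$,
$$[w]\perp V_W,\qquad\|[w]\|=\|w\|,\qquad[w]=\sigma w+q[Sw],\qquad\partial[w]=\sigma S^{-1}w.\tag{18}$$

Start with the front $\mathbb R^p$ at index $0$, and let $\xi(t)=[b(t)]$. The adversary pivots once after each query. If $W_k$ is the front at the start of round $k$, it uses
$$F_k(x)=\mathfrak a_{W_k}(x-\xi(k))$$
throughout that round. By (17), these functions satisfy (A3).

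The adversary maintains two invariants for the current front $W$.

1. All gradients so far lie in $V_W$.
2. There is a linear map $\Gamma:\mathbb R^p\to W$ with $[a]-[\Gamma a]\in V_W$ for all $a\in\mathbb R^p$. Initially $\Gamma$ is the identity.

Consider a query $x\in V_W$ in round $k$, and let $u=x-\xi(k)$. We have $V_{W_k}\subset V_W\subset S^\tau V_{W_k}$. The second invariant and (18) give $\partial u\in V_W$. Now examine the gradients of the three terms of $\mathfrak a_{W_k}$ at $u$.

* The first is a multiple of $(S-q)\partial u\in V_W\oplus W$.
* The second lies in $V_{W_k}$.
* The third is zero. Indeed, $\partial u\in S^\tau V_{W_k}$ makes every $r_j$ with $j\ge\tau$ vanish in the coordinates of $W_k$.

So the gradient lies in $V_W\oplus\mathbb Rw$ for some unit $w\in W$. Pivot at this $w$, which preserves the first invariant. By (18), the second is preserved by composing $\Gamma$ with the map $W\to W'$ that fixes $W\cap w^\perp$ and sends $w$ to $qSw$. This map is a contraction, and it multiplies $p$-dimensional volume by exactly $q$.

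The prediction in round $k$ lies in $V_W$, so its error is at least $\|\Gamma b(k)\|$ for the current $\Gamma$. Let $\Gamma_*$ be the map at the start of round $pN$. It multiplies volume by $q^{\tau pN}$. Since all updates are contractions, the error in round $iN$ is at least $\|\Gamma_*b(iN)\|$ for $i\le p$. Hadamard's inequality and the orthogonality of the $b(iN)$ give
$$\prod_{i=1}^p\|\Gamma_*b(iN)\|\ge q^{\tau pN}\prod_{i=1}^p\|b(iN)\| .$$
By (14), the game forces $\delta(N/18)^pe^{-\chi N}$.

If $p\ge\chi$, take $N=\lfloor p/\chi\rfloor$ to obtain
$$\mathcal E\ge\delta\Big(\frac{p}{36e\chi}\Big)^p .$$
If $p<\chi$, this bound follows from (15). Combining it with (15) and (17) proves (13).

This settles Theorem 1 for $p\ge2$. For $p=1$, only the term $K^{2/3}$ remains.

## 5. The exponent 2/3

Let $p=1$. We construct a game with a single shape, so it is admissible for every $\eta$. The minimizer drifts along a direction $e_0$ while jittering in fresh directions, and the jitter masks the drift.

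The shape is a smoothed maximum of affine functions, as in [14]. The motivation is the observation in [15] that a gradient taken at a shifted point acts as an inexact oracle.

### 5.1 Parameters

Put $\Lambda=L-m$ and $n=\lfloor(\Lambda/(8m\tau^2))^{2/3}\rfloor$. If $n=0$, then $K<16$ and (15) suffices. Otherwise $n\ge\frac12(K/16)^{2/3}$. Set
$$R=\frac{n\delta}2,\qquad G=2mR\sqrt{n\tau},\qquad a=\frac{2\tau G}{\Lambda},\qquad \gamma=\frac{G^2}{\Lambda}.$$
The choice of $n$ gives
$$a\sqrt\tau\le\delta/4,\qquad m\tau a\le G/4.\tag{19}$$

Let $\mathcal X$ have orthonormal basis $e_0,\dots,e_{n\tau}$. Number the queries of rounds $1,\dots,n$ by $t=1,\dots,n\tau$. Let $k(t)$ be the round of query $t$, with $k(0)=0$. Put
$$Y_k=a\sum_{k(t)=k}e_t,\qquad J_k=\frac\Lambda LY_k\quad(1\le k\le n),\qquad J_0=0 .$$
Write $J_k^{<t}$ and $J_k^{\ge t}$ for the parts of $J_k$ with indices $<t$ and $\ge t$.

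Let $\xi$ be piecewise linear with
$$\xi(k)=\tfrac{k\delta}2e_0-J_k\quad(0\le k\le n),\qquad \xi(n+1)=Re_0,\qquad \xi(2n+1)=0 .$$
By (19) it is $\delta$-Lipschitz.

The adversary will construct affine functions $\psi_0=0,\psi_1,\dots,\psi_{n\tau}$ with slopes $s_t$. It uses $F_k(x)=\varphi(x-\xi(k))$, where
$$\psi=\max_t\psi_t,\qquad \varphi(u)=\tfrac m2\|u\|^2+\min_y\big\{\psi(y)+\tfrac\Lambda2\|u-y\|^2\big\}.$$
This $\varphi$ satisfies (A1). If $s$ is a subgradient of $\psi$ at $y=u-s/\Lambda$, then
$$\nabla\varphi(u)=mu+s,\qquad\varphi(u)=\tfrac m2\|u\|^2+\psi(y)+\tfrac1{2\Lambda}\|s\|^2.\tag{20}$$

### 5.2 Answering a query

In round $0$ the only legal query is $0$, and the answer is zero. Define
$$\bar s_t=s_t+mJ_{k(t)},\qquad g_t=s_t-m\xi(k(t))=\bar s_t-\tfrac{mk(t)\delta}2e_0 .$$
We maintain two invariants.

1. For $t\ge1$, $\bar s_t\in Ge_t+\operatorname{span}(e_1,\dots,e_{t-1})$.
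2. The answers to queries $1,\dots,t$ lie in $\operatorname{span}(g_1,\dots,g_t)$.

Consider query $t$, made at $x$ in round $k$. By the invariants, $x\in\operatorname{span}(e_0,\dots,e_{t-1})$. Put $u=x-\xi(k)$.

Call an index $j$ *current* if $k(j)=k$ and *old* if $k(j)<k$. During this round, put $b_j=(k\tau+1-j)\gamma\in[\gamma,\tau\gamma]$ for current $j$, and $b_j=0$ for old $j$.

For a probability vector $\lambda$ on $\{0,\dots,t-1\}$, let $\lambda_{\rm old}$ be its mass on old indices, and define
$$\nu_t=Ge_t-\lambda_{\rm old}\,mJ_k^{\ge t},\qquad \psi_t(y)=\sum_{j<t}\lambda_j(\psi_j(y)-b_j)+\langle\nu_t,y-Y_k\rangle+b_t.\tag{21}$$
Then
$$\bar s_t=Ge_t+\sum_{j<t}\lambda_j\bar s_j-m\sum_{j\text{ old}}\lambda_jJ_{k(j)}+\lambda_{\rm old}\,mJ_k^{<t},\tag{22}$$
which preserves the first invariant.

For a probability vector $\pi$ on the current indices $j\le t$, put $s=\sum\pi_js_j$ and $y_t=u-s/\Lambda$. Choose $(\lambda,\pi)$ so that both of the following hold:

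* $\lambda$ is supported on maximizers of $\psi_j(y_t)-b_j$ over $j<t$;
* $\pi$ is supported on maximizers of $\psi_j(y_t)$ over current $j\le t$.

Such a pair exists by Kakutani's fixed-point theorem. The quantities being maximized are continuous in $(\lambda,\pi)$, so the best-response correspondence on the product of simplices has nonempty convex values and a closed graph.

Answer by (20), using $\max_{j\le t}\psi_j(y_t)$ for $\psi(y_t)$. The gradient is $mx+\sum\pi_jg_j$, which preserves the second invariant. After round $n$ the shape is fully defined, and the adversary answers from it.

### 5.3 Consistency

We show that the pieces in the support of $\pi$ attain the final maximum $\psi(y_t)$. Then (20) justifies the answer.

By the first invariant and $J_k(1+m/\Lambda)=Y_k$, the $t$-th coordinate of $y_t$ is $a-\pi_tG/\Lambda$. Its later coordinates in round $k$ equal $a$, and its coordinates in later rounds vanish. By (19), the $t$-th coordinate of $\nu_t$ lies in $[0,G]$. With $H=\max_{j<t}(\psi_j(y_t)-b_j)$, equation (21) therefore gives
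$$H+b_t-\gamma\le\psi_t(y_t)\le H+b_t .$$
There are three kinds of competing pieces.

* **Old pieces.** They have $\psi_j(y_t)\le H\le\psi_t(y_t)$.
* **Later pieces $i$ of the same round.** Here $\langle\nu_i,y_t-Y_k\rangle=0$. Induction on $i$ gives $\psi_i(y_t)\le H+b_i\le H+b_t-\gamma\le\psi_t(y_t)$.
* **Pieces $i$ of later rounds.** Here $\langle\nu_i,y_t\rangle=0$, while $\langle\nu_i,Y_{k(i)}\rangle\ge Ga-m\tau a^2\ge\tau\gamma$. So (21) gives $\psi_i(y_t)\le\max_{j<i}\psi_j(y_t)$.

This proves consistency. The last argument also applies at $y=0$, for every $i\ge1$. Hence $\psi\ge0=\psi(0)$, and $\varphi$ has minimum value $0$ at $0$, as required.

### 5.4 The drift stays hidden

By the first invariant, there is a unique $\omega=e_0+\sum_{t\ge1}\omega_te_t$ orthogonal to every $g_t$. Equivalently,
$$\langle\omega,\bar s_t\rangle=mk(t)\delta/2\in[0,mR].$$
Pair (22) with $\omega$ and use (19):
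$$G|\omega_t|\le mR+2m\tau a\max_{1\le j<t}|\omega_j|\le mR+\tfrac G2\max_{1\le j<t}|\omega_j| .$$
By induction, $|\omega_t|\le2mR/G=(n\tau)^{-1/2}$. Thus $\|\omega\|^2\le2$.

The prediction in round $n+1$ is orthogonal to $\omega$. Its distance from $\xi(n+1)=Re_0$ is therefore at least
$$R/\sqrt2\ge cK^{2/3}\delta .$$
Together with Lemma 3 and (13), this completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**Lower bound.** Lemma 3 remains valid when earlier objectives may be queried. An objective from before the current copy acts as $F_0$ in that copy. The proof of (15) is unchanged.

In Section 4.3, use $\nu=0$ and $q=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}$. The form is then independent of time. Also $\partial(x-\xi(j))\in V_W$ for every $j$ and every $x\in V_W$. So the same argument applies, with $\chi\le7/\sqrt K$.

**Upper bound.** If $\tau>24\sqrt\kappa$, use (8). Otherwise use long steps, as in [3]. Let $J=\lceil25\sqrt K\rceil\le49\sqrt K$. Run the large-budget method on $f_0,f_J,f_{2J},\dots$, spending $J\tau$ queries on each. Its parameter satisfies $\alpha\ge1/(2p)$. By (8), it predicts $x^*_{iJ}$ by round $iJ$, with asymptotic error at most $5(4pJ)^p\delta$.

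Between these rounds, extrapolate the polynomial of degree less than $p$ through the last $p$ such predictions. The extrapolation reaches at most one node spacing ahead. So the Lagrange weights have total modulus at most $2^p$, and the interpolation remainder is at most $J^p\delta$. The total error is at most $(Cp\sqrt K)^p\delta$. ∎
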